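\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\val}{\operatorname{val}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\e}{\epsilon}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{The Value Function Problem for Concurrent Discounted Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite two-player zero-sum concurrent stochastic games, and the discounted value of a
state as a function of the discount rate $\lambda\in(0,1]$. Bewley and Kohlberg showed in 1976 that
this function is semi-algebraic. The functions that actually occur have been characterized for one
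player. We characterize them for two players:
(1)~a function is the value function of a game if and only if it is bounded, satisfies a polynomial
equation, and is analytic from each side at every positive discount rate;
(2)~every such function is the value function of an absorbing game with deterministic transitions, so
every stochastic game has the same value, at all discount rates simultaneously, as a game with
a single non-absorbing state; and
(3)~both results hold for rational data, and for data in any subfield of the reals, with one further
condition: the Taylor coefficients at $\lambda=1$ lie in that field.
The construction rests on the ranked distributions that Chatterjee and Ibsen-Jensen used for the
value~1 problem.
\end{abstract}

\section{Introduction}

\noindent{\bf Concurrent discounted games.}
In a concurrent stochastic game two players move a token among finitely many states. They choose
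actions simultaneously, and the state and the two actions determine a reward for player~1 and the
law of the next state. With discount rate $\lambda\in(0,1]$, the reward of round $t\geq0$ has weight
$\lambda(1-\lambda)^t$. Player~1 maximizes the expected weighted sum and player~2 minimizes it.
Shapley~\cite{Sha53} proved that every state $s$ has a value $v_\lambda(s)$. We call
$\lambda\mapsto v_\lambda(s)$ the \emph{value function} of the state.

\head{Important previous results.}
Much of the theory of long games comes from properties of value functions.
(1)~Bewley and Kohlberg~\cite{BK76} proved that they are semi-algebraic, and hence have an expansion
in fractional powers of $\lambda$ near~$0$.
(2)~Mertens and Neyman~\cite{MN81} used this expansion to prove that the mean-payoff value exists
and equals $\lim_{\lambda\to0}v_\lambda(s)$. For \emph{absorbing games}, which have a single
non-absorbing state, this was proved earlier by Kohlberg~\cite{Koh74}.
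(3)~For Markov decision processes, Lehrer, Solan and Solan~\cite{LSS16} determined exactly which
functions occur. In terms of the discount factor $1-\lambda$, the unnormalized value functions are
the maxima of finitely many rational functions, each of whose poles either lies outside the closed
unit disc or is a simple pole at a root of unity.

\head{The value function problem and its significance.}
The \emph{value function problem} asks which functions are value functions of two-player games.
It asks for the converse of the Bewley--Kohlberg theorem, or for the further restrictions that
prevent a converse. To our knowledge it has remained open, even for absorbing games and even for
the expansion near~$0$. An answer describes everything that can be said in general about how the value
depends on the patience of the players. It also tells us whether additional states create
behavior that a single non-absorbing state cannot have.

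\head{Examples.}
The simplest absorbing games are \emph{starred matrices}. The players repeatedly choose a row and a
column, and the chosen entry is the reward. Once a starred entry is chosen, its reward is paid
in that round and in all later rounds. Consider
\[
G_1=\begin{pmatrix}1^*&0^*\\0&1\end{pmatrix},\qquad
G_2=\begin{pmatrix}a_0^*&a_2&a_1\\a_1^*&a_0^*&a_2\\a_2^*&a_1^*&a_0^*\end{pmatrix}.
\]
\begin{enumerate}
\item The game $G_1$ is the Big Match~\cite{BF68}. Its value function is the constant $1/2$.
\item In $G_2$, let $\e=\lambda^{1/3}$. It is optimal to play the rows with probabilities proportional
to $(1,\e,\e^2)$, and the value is $(a_0+a_1\e+a_2\e^2)/(1+\e+\e^2)$. This is an instance of the
computation in Lemma~\ref{lem:rank}.
\item The functions $|\lambda-\frac12|^{3/2}$ and $(1-\lambda)^{3/2}$ are bounded, semi-algebraic and
continuously differentiable. We will see that neither is the value function of any game, whereas
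$\lambda^{3/2}$ and $\lambda^{1/2}-\lambda^{2/3}$ are value functions of starred matrices.
\item We will also see that $\sqrt{3+\lambda}$ is the value function of a starred matrix with rational
entries, whereas $\sqrt{1+\lambda}$ requires irrational data.
\end{enumerate}

\head{Our contributions.}
We solve the value function problem (Theorem~\ref{thm:main}).
(1)~We prove a restriction beyond semi-algebraicity: fractional powers can occur only at $\lambda=0$.
We then prove that, apart from boundedness, it is the only one.
(2)~We show that starred matrices realize all value functions. Thus neither additional non-absorbing
states nor random transitions enlarge the class.
(3)~We give the corresponding characterization for games with data in an arbitrary subfield of $\R$.
In particular every rational game has the same value function as a rational starred matrix.
The matrices we construct are large, and we make no claim about their size.

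The idea that drives the construction comes from the work of Chatterjee and Ibsen-Jensen~\cite{CI14}
on the value~1 problem for mean-payoff games. They reduce that problem to a one-step condition whose
witnesses are \emph{ranked distributions}: an action of rank $k$ has probability proportional to
$\e^k$. Such a distribution succeeds against a triangular pattern of outcomes, with success on the
diagonal, loss below it, and another attempt above it. The pattern goes back to de Alfaro, Henzinger
and Kupferman~\cite{dAHK98}, and $G_2$ with $(a_0,a_1,a_2)=(1,0,0)$ is an instance.
In these works $\e$ is a free small parameter and the ranked distribution satisfies inequalities.
We tie $\e$ to the discount rate by $\e^M=\lambda$, and fill in the pattern so that the ranked
distribution satisfies \emph{equations}. A single state can then use $\lambda^{1/M}$ as if it were
one of its rewards. What remains is a one-step problem about matrix games, free of fractional powers.

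\head{Related works.}
The expansion near $0$ was studied by complex-analytic methods in~\cite{SCFV97}. Attia and
Oliu-Barton~\cite{AOB19} express the value as the zero of a parametrized matrix game whose entries are
polynomials in $\lambda$. Bounds on algebraic degrees and the complexity of computing values are studied
in~\cite{HKLMT11,AC26}, and triangular games give the lower bounds on patience in~\cite{HIM11}.
Closer to our question, Oliu-Barton and Vigeral~\cite{OBV23} constructed rational absorbing games
with irrational limit values, and conjectured that every real algebraic number arises in this way.
That statement concerns a single number, and it follows from our theorem
(Corollary~\ref{cor:main}); we claim no priority for this special case.
Some of our tools are classical. Lemma~\ref{lem:horner} applies the passage from linear programs to
matrix games~\cite{Dan51}. Lemma~\ref{lem:local} starts with the usual Newton--Hensel step for an
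algebraic power series. The choice of vectors in Lemma~\ref{lem:descent} is in the spirit of Lind's
realization of Perron numbers~\cite{Lin84}.

\section{Definitions}

This section fixes the model, defines the three classes of functions that we compare, and lists the
known facts that we use. Throughout, $\K$ is a subfield of $\R$ and $\|\cdot\|$ is the maximum norm.

\head{Concurrent games.}
A \emph{game} has a finite set $S$ of states and finite non-empty action sets
$\Gamma_1(s),\Gamma_2(s)$ at each state $s$. For $i\in\Gamma_1(s)$ and $j\in\Gamma_2(s)$ it has a
reward $r(s,i,j)\in\R$ and a probability distribution $\delta(s,i,j)$ on $S$. The game is
\emph{over} $\K$ if all rewards and transition probabilities lie in $\K$. We write $r_{\max}$ for the
largest absolute value of a reward.

\head{Discounted values.}
We write $\val X$ or $\val[X_{ij}]$ for the value in mixed strategies of a real matrix $X$, where the
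row player maximizes. For $\lambda\in(0,1]$, the one-step operator $\Psi_\lambda:\R^S\to\R^S$ is
\[
\Psi_\lambda(u)(s)=\val\Big[\lambda\, r(s,i,j)+(1-\lambda)\sum_{t\in S}\delta(s,i,j)(t)\,u(t)\Big].
\]
It is a contraction with factor $1-\lambda$, and its unique fixed point is the vector $v_\lambda$ of
discounted values~\cite{Sha53}. By the triangle inequality, every $u\in\R^S$ satisfies
\begin{equation}\label{eq:residual}
\lambda\,\|u-v_\lambda\|\;\leq\;\|\Psi_\lambda(u)-u\|\;\leq\;2\,\|u-v_\lambda\|.
\end{equation}
Let $\Val(\K)$ be the set of value functions $\lambda\mapsto v_\lambda(s)$ of states of games over $\K$.

\head{Starred matrices.}
A starred matrix is a game with one non-absorbing state and deterministic transitions. An unstarred
entry $r$ pays $r$ and stays. A starred entry $r^*$ pays $r$ and moves to an absorbing state with
reward $r$. Given $\lambda$ and a real number $z$, define the \emph{excess} of $r^*$ to be $r-z$, and
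the excess of an unstarred $r$ to be $\lambda(r-z)$. Subtracting $z$ from the fixed point equation gives:
\begin{equation}\label{eq:excess}
z\text{ is the $\lambda$-discounted value}\iff\text{the matrix of excesses has value }0.
\end{equation}
Let $\Abs(\K)\subseteq\Val(\K)$ be the set of value functions of starred matrices with entries in $\K$.

\head{Admissible functions.}
A function $f$ on an interval is \emph{one-sidedly analytic} at a point $x_0$ of the interval if the
following holds for each sign $\sigma\in\{1,-1\}$ that points from $x_0$ into the interval: there is a
convergent power series with $f(x_0+\sigma\tau)=\sum_{n\geq0}f_n\tau^n$ for all small $\tau\geq0$.
The two sides may have different series. Let $\Adm(\K)$ be the set of functions $f:(0,1]\to\R$ such that
\begin{itemize}
\item[(A1)] $f$ is bounded;
\item[(A2)] some non-zero polynomial $P\in\K[\lambda,z]$ satisfies $P(\lambda,f(\lambda))=0$ for all
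$\lambda\in(0,1]$;
\item[(A3)] $f$ is one-sidedly analytic at every point of $(0,1]$; and
\item[(A4)] the coefficients of its series at the point $1$ lie in $\K$.
\end{itemize}
Condition (A3) implies continuity, and (A4) is vacuous for $\K=\R$.

\head{Properties of matrix games used in the proofs.}
\begin{enumerate}
\item We have $|\val X-\val Y|\leq\max_{i,j}|X_{ij}-Y_{ij}|$, and
$\val[cX_{ij}+c']=c\val X+c'$ for $c\geq0$.
\item The matrix with rows $(i,k)$, columns $(j,l)$ and entries $X_{ij}+Y_{kl}$ has value
$\val X+\val Y$.
\item Let $\Phi(u,m)$ be affine in $u$ and affine in $m$, where $u$ and $m$ range over two boxes.
Suppose that $\Phi(u^*,\cdot)$ and $\Phi(\cdot,m^*)$ are constant for some points $u^*,m^*$ of the boxes.
Then the matrix $[\Phi(u,m)]$ indexed by the vertices of the boxes has value $\Phi(u^*,m^*)$.
Indeed, each player can mix over vertices with the required mean.
\item Every matrix $X$ has a square submatrix $Y$ whose cofactors have a non-zero sum, such that
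$\val X$ is $\det Y$ divided by that sum~\cite{SS50}. Hence, if the entries of $X$ lie in $\K(\tau)$,
there is a finite subset of $\K(\tau)$ such that, wherever $X(\tau)$ is defined, $\val X(\tau)$ is the
value at $\tau$ of one of its members.
\end{enumerate}
We call these Matrix properties 1--4.

\head{Facts from algebraic geometry.}
\emph{Tarski's theorem}~\cite{BCR98}: a subset of $\R^n$ defined by a first-order formula over the
ordered field of reals, with parameters in $\K$, is a Boolean combination of sign conditions on
polynomials over $\K$. If it is non-empty, then it has a point whose coordinates are algebraic over $\K$.
\emph{Puiseux's theorem}~\cite{Fis01}: if a bounded continuous real function $\varphi$ on $(0,\eta)$
satisfies a non-zero polynomial equation $P(\tau,\varphi(\tau))=0$, then for some integer $M\geq1$ and
all small $\tau>0$ it equals a convergent real series $\sum_{n\geq0}c_n\tau^{n/M}$. Moreover, every
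formal series of this shape that is algebraic over $\R(\tau)$ converges for small $\tau$.

\section{The Characterization of Value Functions}

In this section we prove $\Val(\K)\subseteq\Adm(\K)$ for every $\K$, and $\Adm(\R)\subseteq\Abs(\R)$.
Section~\ref{sec:fields} extends the second inclusion to every $\K$.

\head{Basic overview of the proof.}
At a positive discount rate, the distance of a vector from $v_\lambda$ has the same order of magnitude
as its one-step residual. The residual of a polynomial vector has integer order, and this excludes
fractional powers.

For the converse, we substitute $\lambda=\e^M$ to remove the fractional powers at $0$. Ranked blocks
show that it suffices to obtain the function from a matrix game whose entries depend affinely on $\e$
and, with small coefficients, on the continuation value. Matrix games can evaluate polynomials, and
an algebraic power series solves a polynomial equation that depends only weakly on the unknown. This
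gives the required matrix on short intervals. Maxima and minima then join the intervals.

\subsection{First inclusion: $\Val(\K)\subseteq\Adm(\K)$}

Fix a game over $\K$. The first lemma is known~\cite{BK76}, and we recall its proof.

\begin{lemma}\label{lem:alg}
For every state $s$, the function $\lambda\mapsto v_\lambda(s)$ is continuous and satisfies (A1) and (A2).
\end{lemma}
\begin{proof}
Clearly $\|v_\lambda\|\leq r_{\max}$. Equation~\ref{eq:residual} with $u=v_{\lambda'}$ and Matrix
property~1 give $\lambda\|v_{\lambda'}-v_\lambda\|\leq2r_{\max}|\lambda-\lambda'|$, so the function is
continuous. The fixed point equation defines its graph by a first-order formula with parameters in $\K$.
By Tarski's theorem the graph is described by the signs of finitely many non-zero polynomials over $\K$.
A point of the graph at which none of them vanishes would be an interior point, and the graph has no
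interior. So their product vanishes on the graph.
\end{proof}

\begin{lemma}\label{lem:analytic}
For every state $s$, the function $\lambda\mapsto v_\lambda(s)$ satisfies (A3).
\end{lemma}
\begin{proof}
Fix $\lambda_0\in(0,1]$ and a side $\sigma$, and let $\lambda=\lambda_0+\sigma\tau$. By
Lemma~\ref{lem:alg} and Puiseux's theorem, each coordinate of $v_\lambda$ is a convergent series in
fractional powers of $\tau$. By continuity this also holds at $\tau=0$.

Suppose that some non-integer exponent has a non-zero coefficient in some coordinate, and let $\alpha$
be the least such exponent. Let $a(\tau)$ consist of the terms with exponent less than $\alpha$.
Then $a$ is a vector of polynomials, and $\|v_\lambda-a(\tau)\|=\Theta(\tau^\alpha)$ as $\tau\to0$.
Since $\lambda_0>0$, Equation~\ref{eq:residual} gives
\[
\|\Psi_\lambda(a(\tau))-a(\tau)\|=\Theta(\tau^\alpha).
\]
The matrices that define $\Psi_\lambda(a(\tau))$ have polynomial entries. By Matrix property~4, there is
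a single rational function $\rho$ such that the left-hand side equals $|\rho(\tau)|$ along a sequence
$\tau\to0$. A non-zero rational function has integer order at $0$. Hence $\alpha$ is an integer, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:field}
For every state $s$, the function $\lambda\mapsto v_\lambda(s)$ satisfies (A4).
\end{lemma}
\begin{proof}
Let $\lambda=1-\tau$, $u_0=0$ and $u_{n+1}=\Psi_\lambda(u_n)$. Then
$\|v_\lambda-u_n\|\leq r_{\max}\tau^n$. By Matrix property~4 and induction on $n$, there are finitely
many vectors over $\K(\tau)$ such that, for each $\tau$, the vector $u_n$ is the value at $\tau$ of one
of them. So for some $\rho\in\K(\tau)$ we have $v_{1-\tau}(s)-\rho(\tau)=O(\tau^n)$ along a sequence
$\tau\to0$. By Lemma~\ref{lem:analytic} this difference is a convergent Laurent series, so its order is
at least $n$. The first $n$ coefficients of $v_{1-\tau}(s)$ are therefore coefficients of $\rho$, and
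lie in $\K$. Since $n$ is arbitrary, (A4) holds.
\end{proof}

Together the three lemmas give the first inclusion.

\begin{lemma}\label{lem:incl1}
We have $\Val(\K)\subseteq\Adm(\K)$.
\end{lemma}

\subsection{One-step constructions}

We need three ways of building matrix games. The first plays a game of games in a single round.

\begin{lemma}[Substitution]\label{lem:subst}
Let $X^{ij}$ be a matrix for each pair $(i,j)$ in a finite rectangular index set. There is a matrix with
value $\val[\val X^{ij}]$, each of whose entries is an entry of some $X^{ij}$. The entry placed in each
position depends only on the dimensions of the matrices.
\end{lemma}
\begin{proof}
A row consists of an index $i$ and, for every $j$, a row $k_j$ of $X^{ij}$. A column consists of an
index $j$ and, for every $i$, a column $l_i$ of $X^{ij}$. The entry is $X^{ij}_{k_jl_i}$.
Let player~1 draw $i$ from an optimal strategy $\xi$ of $[\val X^{ij}]$, and then draw each $k_j$ from
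an optimal strategy of $X^{ij}$. Against a column with index $j$ this yields at least
$\sum_i\xi_i\val X^{ij}\geq\val[\val X^{ij}]$. The argument for player~2 is symmetric.
\end{proof}

The second replaces numbers by blocks that act as those numbers on fixed positive vectors.

\begin{lemma}[Blocks]\label{lem:block}
Let $\val[e_{ij}]=0$. Let $C^{ij}$ be $n\times n$ matrices, and let $x,x',\bar x,\bar x'\in\R^n$ have
positive coordinates. Suppose that for all $i,j$,
\[
x^{\top}C^{ij}=e_{ij}\,\bar x^{\top}\qquad\text{and}\qquad C^{ij}x'=e_{ij}\,\bar x'.
\]
Then the block matrix with blocks $C^{ij}$ has value $0$.
\end{lemma}
\begin{proof}
Let $\xi$ be optimal for player~1 in $[e_{ij}]$. Play row $(i,k)$ with probability proportional to
$\xi_ix_k$. The payoff against column $(j,l)$ is a positive multiple of
$\bar x_l\sum_i\xi_ie_{ij}\geq0$. In the same way player~2 uses $x'$ to keep the payoff at most $0$.
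\end{proof}

The third evaluates a polynomial. Player~1 announces the powers of the argument, and player~2 bets
on the errors.

\begin{lemma}[Polynomials]\label{lem:horner}
Let $d\geq1$, $\kappa>0$, $|h|\leq1$ and $\sum_{j=1}^d|c_j|\leq\kappa$. Consider the matrix with rows
$u\in\{-1,1\}^d$, columns $m\in\{-\kappa,\kappa\}^d$ and entries
\[
\Phi(u,m)=\sum_{j=1}^d(c_j-m_j)u_j+h\sum_{j=1}^dm_ju_{j-1},\qquad\text{where }u_0=1.
\]
Its value is $\sum_{j=1}^dc_jh^j$.
\end{lemma}
\begin{proof}
Let $u^*_j=h^j$ and $m^*_j=\sum_{n=j}^dc_nh^{n-j}$. Then $|u_j^*|\leq1$ and $|m_j^*|\leq\kappa$.
For every $m$ we have $\Phi(u^*,m)=\sum_jc_jh^j$. For $j\geq1$ the coefficient of $u_j$ in
$\Phi(u,m^*)$ is $c_j-m^*_j+hm^*_{j+1}=0$, where $m^*_{d+1}=0$. Matrix property~3 applies.
\end{proof}

\subsection{Second inclusion: $\Adm(\R)\subseteq\Abs(\R)$}\label{sec:second}

Fix $f\in\Adm(\K)$. We keep $\K$ general, since the lemmas are used again in Section~\ref{sec:fields}.

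\head{The change of variable.}
By Puiseux's theorem, $f$ is a convergent power series in $\lambda^{1/M}$ for small $\lambda$.
Doubling $M$ if necessary, we assume $M\geq2$. Let $F(\e)=f(\e^M)$, extended continuously to $\e=0$.
Then $P(\e^M,F(\e))=0$ on $[0,1]$, where $P$ is the polynomial of (A2). The function $F$ is one-sidedly
analytic at every point of the \emph{closed} interval $[0,1]$, and so by compactness it is Lipschitz.
Its coefficients at $\e=1$ lie in $\K$, since they arise from those of $f$ by substituting
$1-(1-\tau)^M$ for $\tau$. Define the polynomials
\[
\beta(\e)=1-\e^M,\qquad b(\e)=1+\e+\dots+\e^{M-1},\qquad p(\e)=b(\e)-\beta(\e)/2,
\]
and the Lipschitz functions
\[
y=\beta F,\qquad g=pF.
\]
Here $y$ is the discounted continuation value, which a game obtains by staying in its state.
The function $g$ is what we must compute from it.

\head{Representable functions.}
Let $I\subseteq[0,1]$ be a closed interval and $\LL$ a subfield of $\R$. A function $\varphi$ is
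\emph{representable on $I$ over $\LL$ with gain $\gamma$} if there are matrices $A,A'$ over $\LL$ and a
rational matrix $B$, all of the same size, such that $|B_{ij}|\leq\gamma$ and
\begin{equation}\label{eq:rep}
\varphi(\e)=\val\big[A_{ij}+\e A'_{ij}+y(\e)B_{ij}\big]\qquad\text{for all }\e\in I.
\end{equation}

\head{Ranked blocks.}
The entries in Equation~\ref{eq:rep} involve $\e=\lambda^{1/M}$, which is not available in a game.
The next lemma supplies it through the probabilities of ranked actions.

\begin{lemma}\label{lem:rank}
If $g$ is representable on $[0,1]$ over $\K$ with gain $1/4$, then $f\in\Abs(\K)$.
\end{lemma}
\begin{proof}
Let $A,A',B$ represent $g$, and let $q_{ij}=B_{ij}+1/2$, a rational number in $[1/4,3/4]$.
Fix $\lambda\in(0,1]$, and let $\e=\lambda^{1/M}$ and $z=f(\lambda)$. Put
\[
e_{ij}=A_{ij}+\e A'_{ij}+q_{ij}(1-\lambda)z-b(\e)z .
\]
Then $\val[e_{ij}]=g+y/2-bF=0$.

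\smallskip\noindent\emph{The blocks.}
For fixed $i,j$ we have $e_{ij}=\sum_{n=0}^{M-1}c_n\e^n$, where
\[
c_0=A_{ij}-z+q_{ij}(1-\lambda)z,\qquad c_1=A'_{ij}-z,\qquad c_n=-z\quad(2\leq n<M).
\]
Define the $M\times M$ matrix $C^{ij}$, with indices $k,l\in\{0,\dots,M-1\}$, by
\[
C^{ij}_{kl}=\begin{cases}c_{k-l}&\text{if }k\geq l,\\ \lambda\,c_{k-l+M}&\text{if }k<l.\end{cases}
\]
Give row $k$ rank $k$, and column $l$ rank $M-1-l$. Since $\lambda=\e^M$,
\[
\sum_k\e^kC^{ij}_{kl}=\sum_{k\geq l}c_{k-l}\,\e^k+\sum_{k<l}c_{k-l+M}\,\e^{k+M}=\e^l e_{ij},
\]
and in the same way $\sum_lC^{ij}_{kl}\,\e^{M-1-l}=\e^{M-1-k}e_{ij}$. The weights are positive and do
not depend on $i,j$. By Lemma~\ref{lem:block}, the block matrix has value $0$.

\smallskip\noindent\emph{The entries are excesses.}
An entry of $C^{ij}$ below the diagonal is the excess of a starred reward $A'_{ij}$ or $0$. An entry
above the diagonal is the excess of an unstarred reward $A'_{ij}$ or $0$. A diagonal entry is
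\[
c_0=(1-q_{ij})\Big(\frac{A_{ij}}{1-q_{ij}}-z\Big)+q_{ij}\,\lambda(0-z),
\]
which is an average of a starred excess and an unstarred one. Write $q_{ij}=n_1/n_2$ with positive
integers $n_1<n_2$. Take an $n_2\times n_2$ matrix that has the second excess in exactly $n_1$ positions
of each row and of each column, and the first excess elsewhere. Uniform play by both players shows
that its value is $c_0$.

Now apply Lemma~\ref{lem:subst}, using these matrices for the diagonal entries and $1\times1$ matrices
for the other entries. We obtain a matrix of value $0$ all of whose entries are excesses. The underlying
rewards lie in $\K$, and neither the rewards nor the stars depend on $\lambda$. By
Equation~\ref{eq:excess}, this starred matrix has value $f(\lambda)$ for every $\lambda\in(0,1]$.
\end{proof}

It remains to represent $g$. We first record the operations that preserve representability.

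\begin{lemma}\label{lem:calc}
The following hold for representability on $I$ over $\LL$.
\begin{enumerate}
\item[(a)] If all entries of a matrix are representable with gain $\gamma$, then so is its value. This
includes finite maxima and minima.
\item[(b)] A sum of functions representable with gains $\gamma$ and $\gamma'$ is representable with gain
$\gamma+\gamma'$.
\item[(c)] Every $\rho\in\LL(\e)$ with no pole in $I$ is representable with gain $0$.
\item[(d)] Let $a,w,c_1,\dots,c_d\in\LL(\e)$ have no pole in $I$, and let $\kappa>0$ be rational. Suppose
that on $I$ we have $w\geq0$, $\sum_j|c_j|\leq\kappa$, and $y=a+wh$ for a function $h:I\to[-1,1]$.
Then $w\sum_{j=1}^dc_jh^j$ is representable with gain $d\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) is Lemma~\ref{lem:subst}, and item (b) is Matrix property~2.

For (c), Lemma~\ref{lem:horner} with $h=\e$ and a large integer $\kappa$ represents every polynomial
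with gain $0$, after its constant term is added to all entries. In general write $\rho=\pi_1/\pi_2$,
with polynomials over $\LL$ scaled so that $\pi_2\geq1$ on $I$. Choose an integer $R>\max_I|\rho|$.
Consider the matrix with rows $u\in\{-R,R\}$, columns $m\in\{0,1\}$, and entries $u+m(\pi_1-u\pi_2)$.
Matrix property~3, with $u^*=\rho$ and $m^*=1/\pi_2$, shows that its value is $\rho$. Its entries are
polynomials, so (a) applies.

For (d), multiply the matrix of Lemma~\ref{lem:horner} by $w\geq0$. Its value becomes
$w\sum_jc_jh^j$. Since $wh=y-a$, its entries become
\[
\Big(w\sum_j(c_j-m_j)u_j-a\sum_jm_ju_{j-1}\Big)+y\sum_jm_ju_{j-1}.
\]
The first term is representable with gain $0$ by (c). The coefficient of $y$ is a rational constant of
absolute value at most $d\kappa$. The claim follows from (b) and (a).
\end{proof}

Note that $w$ may vanish in item (d). This matters at points where several branches of the curve
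$P=0$ meet.

\begin{lemma}[Local representation]\label{lem:local}
Let $\e_0\in[0,1]$, and let $\sigma$ point from $\e_0$ into $[0,1]$. Let $\LL\supseteq\K$ be a subfield of
$\R$ that contains $\e_0$ and the coefficients $F_n$ of $F(\e_0+\sigma\tau)=\sum_nF_n\tau^n$. Then for
every sufficiently small $\eta>0$, the function $g$ is representable over $\LL$ with gain $1/8$ on
$I=\{\e_0+\sigma\tau\mid0\leq\tau\leq\eta\}$.
\end{lemma}
\begin{proof}
We regard all functions as functions of $\tau=\sigma(\e-\e_0)$. By (A2), the power series $F$ is a root of
a non-zero polynomial $Q\in\LL[\tau,z]$. Choose $Q$ of least degree in $z$. This degree is positive, and
by minimality $\partial_zQ(\tau,F)$ is a non-zero power series. Let $\nu$ be its order and let
$N=\nu+2$. Write
\[
F=a+\tau^Nh,\qquad a=\sum_{n\leq N}F_n\tau^n .
\]
Then $h$ is a convergent power series with $h(0)=0$.

\smallskip\noindent\emph{The equation for $h$.}
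Let $d=\max\{2,\deg_zQ\}$ and $Q_j=\frac1{j!}\partial_z^jQ(\tau,a)\in\LL[\tau]$. Taylor's formula gives
$\sum_{j=0}^dQ_j\tau^{jN}h^j=0$. The polynomial $Q_1$ differs from $\partial_zQ(\tau,F)$ by
$O(\tau^{N+1})$, so it has order exactly $\nu$. Dividing by $Q_1\tau^N$ we obtain
\[
h=\rho_0+\sum_{j=2}^d\rho_jh^j,\qquad\text{where }\rho_j=-\frac{Q_j\,\tau^{(j-1)N}}{Q_1}\in\LL(\tau).
\]
For $j\geq2$, the function $\rho_j$ vanishes at $0$ to order at least $N-\nu=2$. The equation then shows
that $\rho_0$ has no pole at $0$.

\smallskip\noindent\emph{The representation.}
Let $w=\beta\tau^N$, $c_1=0$, and $c_j=p\rho_j/\beta$ for $j\geq2$. The polynomial $\beta$ has at most a
simple zero at $\tau=0$, so all $c_j$ vanish there. We have
\[
y=\beta a+wh\qquad\text{and}\qquad g=p\,(a+\tau^N\rho_0)+w\sum_{j=1}^dc_jh^j .
\]
For small $\eta$, these identities hold on $I$ and none of the rational functions has a pole in $I$.
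Moreover $w\geq0$, $|h|\leq1$ and $\sum_j|c_j|\leq1/(8d)$ on $I$. Items (b), (c) and (d) of
Lemma~\ref{lem:calc} complete the proof.
\end{proof}

\begin{lemma}[Joining intervals]\label{lem:glue}
Let finitely many intervals $I_k=[\alpha_k,\alpha_k']\subseteq[0,1]$ with endpoints in $\LL$ cover
$[0,1]$. If $g$ is representable over $\LL$ with gain $\gamma$ on each $I_k$, then it is so on $[0,1]$.
\end{lemma}
\begin{proof}
Let $g_k$ be the right-hand side of Equation~\ref{eq:rep} for $I_k$, regarded as a function on all of
$[0,1]$. It is Lipschitz by Matrix property~1, because $y$ is. Let the integer $\Lambda$ be a Lipschitz
constant for all the functions $g_k-g$. Since $g_k=g$ on $I_k$, we have
$g_k(\e)-\Lambda\operatorname{dist}(\e,I_k)\leq g(\e)$ on $[0,1]$, with equality on $I_k$. Hence
\[
g(\e)=\max_k\Big(g_k(\e)+\Lambda\min\{0,\ \e-\alpha_k,\ \alpha_k'-\e\}\Big).
\]
Items (a) and (b) of Lemma~\ref{lem:calc} now apply.
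\end{proof}

\begin{lemma}\label{lem:incl2}
The function $g$ is representable on $[0,1]$ over $\R$ with gain $1/8$. Consequently
$\Adm(\R)\subseteq\Abs(\R)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:local} with $\LL=\R$ at every point of $[0,1]$, on each available side. The one or two
intervals obtained at a point form a neighborhood of that point in $[0,1]$. By compactness finitely many
of them cover $[0,1]$, and Lemma~\ref{lem:glue} gives the first claim. The second follows from
Lemma~\ref{lem:rank} with $\K=\R$.
\end{proof}

\section{Games with Rational Data}\label{sec:fields}

We now prove $\Adm(\K)\subseteq\Abs(\K)$ for every $\K$. The main case of interest is $\K=\Q$.
We keep $f\in\Adm(\K)$ and the notation of Section~\ref{sec:second}.

\head{Basic idea.}
The representation of Lemma~\ref{lem:incl2} can be chosen to use only numbers that are algebraic over
$\K$. We remove these numbers as we removed $\lambda^{1/M}$, by replacing each with a block that has it
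as an eigenvalue. This adds a small amount of gain, provided that $\e$ stays away from $1$. Near $\e=1$
we use (A4) instead.

\begin{lemma}\label{lem:transfer}
There is a real number $\theta$, algebraic over $\K$, such that $g$ is representable on $[0,1]$ over
$\K(\theta)$ with gain $1/8$.
\end{lemma}
\begin{proof}
Let $\K'$ be the field of real numbers that are algebraic over $\K$. We first check that the graph of $F$
is definable with parameters in $\K'$. Take the square-free part of $P(\e^M,z)$ as a polynomial in $z$
over $\K(\e)$, and clear denominators. Its leading coefficient and its discriminant have finitely many
zeros in $[0,1]$, all in $\K'$. These zeros cut $(0,1)$ into open intervals. On each interval the real
roots are simple, constant in number, and continuous in $\e$. So on that interval the continuous function
$F$ is the $k$-th smallest real root, for a fixed $k$. The graph of $F$ is the closure of the union of
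these definable pieces.

Fix the rational matrix $B$ of a representation given by Lemma~\ref{lem:incl2}. The set of pairs
$(A,A')$ for which Equation~\ref{eq:rep} holds with $\varphi=g$ and $I=[0,1]$ is non-empty, and it is
definable with parameters in $\K'$. By Tarski's theorem it contains a pair with entries in $\K'$.
These entries generate a finite extension of $\K$, and we let $\theta$ be a primitive element.
\end{proof}

\begin{lemma}\label{lem:descent}
For every $\eta\in(0,1)$, the function $g$ is representable on $[0,1-\eta]$ over $\K$ with gain $1/4$.
\end{lemma}
\begin{proof}
Let $\theta$ and $A,A',B$ be as in Lemma~\ref{lem:transfer}, and let $n$ be the degree of $\theta$ over $\K$.

\smallskip\noindent\emph{Blocks for algebraic numbers.}
Let $\omega=(1,\theta,\dots,\theta^{n-1})^\top$, and let $D$ be the companion matrix over $\K$ with
$D\omega=\theta\omega$. The eigenvalue $\theta$ is real and simple. So there is a real vector $\omega'$
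with $\omega'^\top D=\theta\omega'^\top$ and $\omega'^\top\omega=1$. Write each $e\in\K(\theta)$ as
$\pi(\theta)$, with $\pi$ a polynomial over $\K$ of degree less than $n$, and let $D_e=\pi(D)$. Then
$D_e\omega=e\omega$ and $\omega'^\top D_e=e\omega'^\top$.

Every non-zero vector in $\R^n$ is a combination, with positive coefficients, of $n$ rational vectors
that are as close to it as we wish. To see this, take a basis of nearby vectors whose average is the
given vector, and perturb the basis to a rational one. Choose in this way rational vectors
$u_1,\dots,u_n$ near $\omega'$ and $u'_1,\dots,u'_n$ near $\omega$, with
\[
\omega'=\sum_kx_ku_k,\qquad\omega=\sum_lx'_lu'_l,\qquad x_k,x'_l>0 .
\]
Let $T(e)$ be the matrix over $\K$ with entries $T(e)_{kl}=u_k^\top D_eu'_l$. Put
$\bar x_l=\omega'^\top u'_l$ and $\bar x'_k=u_k^\top\omega$. Then
\[
x^\top T(e)=e\,\bar x^\top\qquad\text{and}\qquad T(e)\,x'=e\,\bar x'.
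\]
The numbers $\bar x_l$, $\bar x'_k$ and $t_{kl}=T(1)_{kl}$ all tend to $1$ as the chosen vectors approach
$\omega'$ and $\omega$. On $[0,1-\eta]$ the function $p/\beta$ is bounded, and $|B_{ij}|\leq1/8$. We may
therefore choose the vectors so that $\bar x$ and $\bar x'$ are positive and all the functions
\[
c_{ijkl}=B_{ij}t_{kl}+(1-t_{kl})\,p/\beta\ \in\K(\e)
\]
have absolute value at most $1/4$ on $[0,1-\eta]$.

\smallskip\noindent\emph{The representation.}
For $\e\in[0,1-\eta]$, the matrix $[A_{ij}+\e A'_{ij}+yB_{ij}-g]$ has value $0$. By
Lemma~\ref{lem:block}, so does the block matrix with blocks
\[
T(A_{ij})+\e\,T(A'_{ij})+(yB_{ij}-g)\,T(1).
\]
Add $g$ to every entry, and use $g=y\,p/\beta$. This gives
\[
g=\val\big[T(A_{ij})_{kl}+\e\,T(A'_{ij})_{kl}+c_{ijkl}\,y\big],
\]
where the rows are the pairs $(i,k)$ and the columns are the pairs $(j,l)$. Let $R>\max|y|$ be an integer.
Lemma~\ref{lem:calc}(d), with $d=1$, $\kappa=1/4$, $a=0$, $w=R$ and $h=y/R$, shows that $c_{ijkl}\,y$ is
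representable over $\K$ with gain $1/4$. Items (b) and (a) of the same lemma complete the proof.
\end{proof}

\begin{lemma}\label{lem:incl3}
We have $\Adm(\K)\subseteq\Abs(\K)$.
\end{lemma}
\begin{proof}
The coefficients of $F$ at $\e=1$ lie in $\K$. So Lemma~\ref{lem:local}, with $\e_0=1$ and $\LL=\K$,
represents $g$ over $\K$ with gain $1/8$ on $[1-\eta,1]$ for some rational $\eta\in(0,1)$.
Lemma~\ref{lem:descent} represents it with gain $1/4$ on $[0,1-\eta]$. By Lemma~\ref{lem:glue}, $g$ is
representable on $[0,1]$ over $\K$ with gain $1/4$. Lemma~\ref{lem:rank} gives $f\in\Abs(\K)$.
\end{proof}

\section{Main Result and Concluding Remarks}

We collect the inclusions and draw three consequences.

\begin{theorem}\label{thm:main}
Let $\K$ be a subfield of $\R$.
\begin{enumerate}
\item \emph{(Characterization).} A function $f:(0,1]\to\R$ is the value function of a state in a finite
zero-sum concurrent stochastic game over $\K$ if and only if it is bounded, satisfies a non-zero
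polynomial equation over $\K$, is one-sidedly analytic at every point of $(0,1]$, and has Taylor
coefficients in $\K$ at $\lambda=1$.
\item \emph{(Absorbing games suffice).} Every such function is the value function of a starred matrix
with entries in $\K$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:incl1} and~\ref{lem:incl3} we have
$\Val(\K)\subseteq\Adm(\K)\subseteq\Abs(\K)\subseteq\Val(\K)$.
\end{proof}

\begin{corollary}\label{cor:main}
The following hold.
\begin{enumerate}
\item \emph{(Converse of the Bewley--Kohlberg theorem).} A real series $\sum_{n\geq0}c_n\lambda^{n/M}$ is
the expansion near $0$ of a value function if and only if it is algebraic over $\R(\lambda)$.
\item \emph{(Normal form).} Given a game over $\Q$ and a state, one can compute a rational starred matrix
that has the same discounted value for every $\lambda\in(0,1]$ and the same mean-payoff value.
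\item \emph{(Algebraic numbers).} For every real algebraic number $\alpha$ there is a rational starred
matrix whose discounted value is $\alpha$ for all $\lambda\leq1/2$, and whose mean-payoff value is $\alpha$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first item, necessity is (A2). Conversely, an algebraic series converges to a function $\varphi$
that is analytic on $(0,2\lambda_1)$ for some $\lambda_1\in(0,1)$. The function
$\varphi(\min\{\lambda,\lambda_1\})$ lies in $\Adm(\R)$.

In the second item, a matrix with the same value function exists by Theorem~\ref{thm:main}. It can be
found by enumeration, because equality of two value functions is a first-order sentence over the reals,
and such sentences are decidable~\cite{BCR98}. The mean-payoff value is the limit of the value function
at $0$~\cite{MN81}.

For the third item, the function $\alpha\cdot\max\{0,\min\{1,3-4\lambda\}\}$ is continuous and piecewise
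linear, has algebraic coefficients, and vanishes near $\lambda=1$. So it lies in $\Adm(\Q)$.
\end{proof}

\head{Concluding remarks.}
The characterization separates two regimes. At a positive discount rate the one-step operator is a
uniform contraction, and only integer powers appear. As the rate tends to $0$, ranked actions produce
every fractional power, and one non-absorbing state suffices to combine these powers in every
algebraic way. We leave open the least number of actions needed to realize a given function, in terms of
its degree and its number of pieces. We also leave open the characterization when different states have
independent discount rates.

\end{document}
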